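\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Ltr}{\mathcal{L}_{\mathrm{transexp}}}

\title{Convergent series and transexponential terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Padgett's theorem that the germs at $+\infty$ of unary $\Ltr$-terms form a Hardy field closed under composition. These terms are built from restricted analytic functions, $\exp$, $\log$, an analytic solution of $E(x+1)=\exp E(x)$, its derivatives, and their inverses. The proof works with germs throughout, and uses only elementary complex analysis and the lemmas of Dickson and Zorn.
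\end{abstract}

\maketitle

\section{Introduction}

Van den Dries and Miller asked whether every function definable in an o-minimal expansion of the real field is eventually bounded by an iterate of $\exp$ \cite{DM}. As a possible counterexample, Marker and Miller \cite{MM} proposed a real analytic solution of
$$E(x+1)=\exp E(x).$$
Such a solution had been found by Kneser \cite{Kneser}, and it lies in a Hardy field by work of Boshernitzan \cite{Bosh}. Padgett \cite{Padgett} placed it in a Hardy field closed under composition, and Chernikov, Kaplan, and Padgett \cite{CKP} have now proved that it generates an o-minimal structure. Our aim is an elementary proof of the theorem of \cite{Padgett}.

Fix a real analytic function $L:(0,\infty)\to\RR$ with
$$L'>0,\qquad L(1)=0,\qquad L(e^y)=L(y)+1,$$
and let $E:(-1,\infty)\to(0,\infty)$ be its inverse. Kneser's function is one such $L$, and we use nothing else about it. Let $\mathcal{L}_{\mathrm{an}}(\exp,\log)$ be the language of ordered rings with symbols for $\exp$, $\log$, and the restricted analytic functions. The latter are the functions analytic near a cube $[-1,1]^n$, redefined to be $0$ off the cube.

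\begin{defn}[\cite{Padgett}]
The language $\Ltr$ is obtained from $\mathcal{L}_{\mathrm{an}}(\exp,\log)$ by adding unary symbols $E^{(d)}$ and $(E^{(d)})^{-1}$ for all $d\in\NN$.
\end{defn}

The symbol $E^{(d)}$ denotes the $d$th derivative of $E$ on $[0,\infty)$. Both it and $\log$ are extended to $\RR$ by $0$. We will see that $E^{(d)}$ eventually increases to $+\infty$, and near $+\infty$ the symbol $(E^{(d)})^{-1}$ denotes the inverse of that branch. Elsewhere a convention is needed, since $E^{(d)}$ may fail to be injective. We allow any convention that divides $\RR$ into finitely many points and open intervals, such that on each interval $(E^{(d)})^{-1}$ is either $0$ or an analytic branch of the inverse of $E^{(d)}|_{[0,\infty)}$.

\begin{theorem}[{\cite[Theorem 1.2]{Padgett}}]\label{main}
Let $\mathcal{T}$ be the set of germs at $+\infty$ of one-variable $\Ltr$-terms with real parameters. Then $\mathcal{T}$ is a Hardy field, that is, a field of germs closed under differentiation. Moreover, $a\circ b\in\mathcal{T}$ whenever $a,b\in\mathcal{T}$ and $b\to+\infty$.
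\end{theorem}

The difficulty is to show that no term oscillates. We do so by finding a field of analytic germs that contains $x$ and is closed under every symbol of the language.

\subsection{Outline}

In Section \ref{sec:E} we estimate the derivatives of $E$. The main point is Lemma \ref{generators}: after a shift, these derivatives \emph{together with $\log E'$} are rational functions of germs whose growth rates are multiplicatively independent.

In Section \ref{sec:series} we show that convergent series in monomials, with coefficients in a field of more slowly varying germs, again form a field of germs. In Section \ref{sec:frames} we apply this finitely many times, with the germs of Lemma \ref{generators} among the monomials. This attaches a field to any suitable group of monomials and set of arguments for $E$.

In Section \ref{sec:closure} we take these data to be maximal. If the field were not closed under $\exp$ or $E$, the missing germ could be added as a new monomial. Closure under the other symbols comes from Taylor expansion and the implicit function theorem.

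\subsection{Background and earlier proofs}

The argument in \cite{Padgett} constructs a field of formal series through several nested direct limits, equips it with an ordering, an exponential and a derivation, and then passes from series to germs. Theorem \ref{main} also follows from the stronger o-minimality theorem of \cite{CKP}. That proof establishes finiteness of the regular zeros of systems in several variables, using a Khovanskii-type argument, ultrapowers and Hermite interpolation. It then applies Lion's uniform fiber bounds and Wilkie's theorem of the complement. The proof below needs no formal transseries and no o-minimality theorem. Since its objects are germs, their ordering, exponentials and derivatives are given in advance and need no compatibility checks. It does not recover o-minimality.

Several ingredients are borrowed. The iterated logarithmic derivatives of Lemma \ref{logder} are Boshernitzan's \cite{Bosh}, and their asymptotics are in \cite[Lemma 2.6]{Padgett}; related approximations are used in \cite[Section 4]{CKP}. From \cite{Padgett} we take the inclusion of $\log E'$ from the start, the distinction between arguments of $E$ that are close to old ones and arguments that give new monomials, the use of iterated logarithms to expand $L$, and the plan of inverting $E^{(d)}$ by correcting an approximate solution. Adjoining an exponential with a new growth rate is a device from \cite{DMM}. Expanding one scale at a time, with exact germs as coefficients, is the idea behind the algorithm of \cite{RSSH}. Fields of convergent series with germs as coefficients occur in \cite[Section 5]{GKS}, and our use of Dickson's lemma is the usual one for grid-based series \cite{vdH}. What we add is the exact change of generators in Lemma \ref{generators} and its use in Lemma \ref{framefield}, which together replace the formal construction.

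\section{Growth of \texorpdfstring{$E$}{E} and its derivatives}\label{sec:E}

Let $\G$ be the ring of germs at $+\infty$ of real analytic functions. It is an integral domain, and fields generated by germs are taken inside its fraction field. Inequalities between germs are meant to hold eventually. We write $a\prec b$ if $a/b\to0$, and $a\sim b$ if $a/b\to1$. For $f\to+\infty$ we write $a(f)$ for $a\circ f$.

By a \emph{Hausdorff field} we mean a field $K$ with $\RR\subset K\subset\G$. A nonzero element of $K$ is invertible in $\G$, so it eventually has constant sign. Thus $K$ is an ordered field, and each of its elements has a limit in $\RR\cup\{\pm\infty\}$.

Put $g=\log E'$. The equation for $E$ gives
\begin{gather}
E'(x+1)=E(x+1)E'(x),\qquad g(x+1)=E(x)+g(x),\label{shift}\\
E^{(d)}(x+1)\in\ZZ[E(x+1),E'(x),\dots,E^{(d)}(x)].\label{shiftd}
\end{gather}

\begin{lemma}\label{bounds}
There are constants $\rho,C>0$ such that:
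\begin{enumerate}
\item for each $y\ge2$, $L$ extends holomorphically to the disc $|z-y|<\rho$, with $|L'|\le C$;
\item $E/C\le E'\le CE^2$, and $g(x)\sim E(x-1)$;
\item for each $d$ there is $N$ with $E^{(d)}=O(E^N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, choose $\rho\le1$ and $C$ so that (1) and $y^2L'(y)\ge1/C$ hold for $2\le y\le e^2$. For $y>e^2$, both properties pass from $\log y$ to $y$. Indeed, $\log$ maps the disc of radius $\rho$ about $y$ into the one about $\log y$, so we can put $L(z)=L(\log z)+1$. Then $L'(z)=L'(\log z)/z$, and
$$y^2L'(y)=yL'(\log y)\ge(\log y)^2L'(\log y).$$
By induction, both properties hold for all $y\ge2$.

It follows that $1/C\le E'\le CE^2$. By \eqref{shift} we get $E'\ge E/C$ and $g(x)=E(x-1)+O(E(x-2))$. Finally, differentiating $E'=1/L'(E)$ repeatedly expresses $E^{(d)}$, for $d\ge1$, as a polynomial in $E'$ and the $L^{(k)}(E)$ with $k\ge2$. The latter are bounded, by (1) and Cauchy's estimates.
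\end{proof}

We will often use the following consequence of (2). If $f_1,\dots,f_k\to+\infty$, with $f_1\ge f_i+1$ for $i>1$, and if $r_1,\dots,r_k\in\RR$ with $r_1\ne0$, then
\begin{equation}\label{independent}
\log\big(E'(f_1)^{r_1}\cdots E'(f_k)^{r_k}\big)\sim r_1E(f_1-1).
\end{equation}

\subsection{Generators with independent growth rates}

Distinct monomials in the derivatives of $E$ can be asymptotic, as $EE''$ and $(E')^2$ are. Logarithmic derivatives do not have this defect.

\begin{lemma}\label{logder}
Let $p_0=E'$ and $p_{j+1}=p_j'/p_j$. Then $p_j\sim E'(x-j)$ for all $j\in\NN$.
\end{lemma}

\begin{proof}
Let $P_j$ be the ring of germs $r$ such that for each $d\ge0$ there is $N$ with $r^{(d)}=O(E(x-j)^N)$. By Lemma \ref{bounds}, $E'(x-j)$ and $g'(x-j)$ lie in $P_j$. Hence in fact
$$g'(x-j)=E'(x-j-1)+g'(x-j-1)\in P_{j+1}.$$
If $r\in P_{j+1}$, then $z=r/E'(x-j)$ tends to $0$. So do all its derivatives, because $z'=(r'-rg'(x-j))/E'(x-j)$ has the same form as $z$.

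We show by induction that $p_j=E'(x-j)+r$ for some $r\in P_{j+1}$. This is clear for $j=0$. If it holds for $j$, then $p_j=E'(x-j)(1+z)$ with $z$ as above, so
$$p_{j+1}=E'(x-j-1)+g'(x-j-1)+\frac{z'}{1+z}.$$
The last two summands lie in $P_{j+2}$.
\end{proof}

\begin{cor}\label{J}
The $p_j$ are algebraically independent over $\RR$. The field
$$J=\RR(E,E',E'',\dots)$$
is a Hausdorff field, and each of its elements is $O(E^N)$ for some $N$. Every $E^{(d)}$ tends to $+\infty$.
\end{cor}

\begin{proof}
By Lemma \ref{logder} and \eqref{independent}, any nonzero polynomial in the $p_j$ is asymptotic to one of its terms. The same holds for polynomials in $E'(x),p_0(x-1),p_1(x-1),\dots$. These germs generate $J$, since $p_0(x-1)=E'/E$. This proves the first two statements. If the limit of $E^{(d)}$ were not $+\infty$, then $E$ would be $O(x^d)$, contradicting $E'\ge E/C$.
\end{proof}

To take logarithms we also need $g$. We cannot simply add it to the generators of $J$, since $g\sim E'(x-1)/E'(x-2)$. Instead we perturb the generators.

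\begin{lemma}\label{generators}
There are germs $u_j\sim E'(x+j)$, for $j\in\ZZ$, such that $u_j=E'(x+j)$ for $j\ge1$, and such that for each $n\ge2$ the field $\RR(u_j:j\le n)$ contains $g(x+n)$ and all $E^{(d)}(x+n)$, $d\in\NN$.
\end{lemma}

\begin{proof}
Let $q=g'(x+1)=p_0+p_1$ and $Q=\RR(q,q',q'',\dots)\subset J$. Since $p_0'=p_0(q-p_0)$,
$$\RR(p_0,q,\dots,q^{(m-1)})=\RR(p_0,p_0',\dots,p_0^{(m)})=\RR(p_0,\dots,p_m).$$
This field has transcendence degree $m+1$ for every $m$. So $p_0$ is transcendental over $Q$, and $Q(p_0)=\RR(p_0,p_1,\dots)$. Put
$$w=\frac{E'(x+1)}{g(x+2)}=\frac{p_0}{1+g(x+1)/E(x+1)}.$$
Then $w-p_0=O(E^3e^{-E})$, so $w-p_0\prec a$ for every nonzero $a\in J$. Expanding a nonzero polynomial $P\in Q[T]$ about $p_0$, we find $P(w)\sim P(p_0)$. Hence there is a $Q$-isomorphism $\sigma:Q(p_0)\to Q(w)$ with $\sigma(p_0)=w$, and $\sigma(a)\sim a$ for all $a\ne0$.

Define $u_{-j}=\sigma(p_j)$ for $j\ge0$, and $u_j=E'(x+j)$ for $j\ge1$. Then
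$$\RR(u_j:j\le2)=Q(w,u_1,u_2)$$
contains $g(x+2)=u_1/w$. Its subfield $Q(u_1,u_2)$ contains $E(x+2)=u_2/u_1$, and is closed under differentiation because $u_1'=qu_1$ and $u_2'=(u_1+q)u_2$. This settles $n=2$. The general case follows by induction from \eqref{shift}, \eqref{shiftd}, and $E(x+n+1)=u_{n+1}/u_n$.
\end{proof}

\section{Convergent series over a Hausdorff field}\label{sec:series}

The Taylor expansion of a germ such as $E(x+1/E(x+1))$ involves all derivatives of $E$ at once. In this section we set up rings that hold such expansions. Fix a Hausdorff field $K$. Call $\epsilon\in\G$ \emph{$K$-small} if $a\epsilon\to0$ for all $a\in K$. For $T=(T_1,\dots,T_n)$ let $|T|=\max_i|T_i|$.

\begin{defn}
A series $\Phi=\sum_\alpha a_\alpha T^\alpha\in K[[T]]$ belongs to $K\{T\}$ if there are $b\in K$ and a half-line $(x_0,\infty)$, on which $b\ge1$ and all the $a_\alpha$ have analytic representatives, such that the series converges on
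\begin{equation}\label{domain}
\{(x,T)\in\RR\times\CC^n: x>x_0,\ |T|<1/b(x)\}
\end{equation}
to an analytic function with $|\Phi(x,T)|\le b(x)$.
\end{defn}

Here \emph{analytic} means locally the restriction of a holomorphic function of $n+1$ variables. We may always increase $x_0$ and $b$, and we usually omit $x$ from the notation. For $K=\RR$ we get the usual convergent power series. Cauchy's estimates and the Schwarz lemma give, on \eqref{domain},
\begin{equation}\label{cauchy}
|a_\alpha|\le b^{1+|\alpha|},\qquad|\Phi(T)-\Phi(0)|\le2b^2|T|.
\end{equation}
For a tuple $\epsilon$ of $K$-small germs, $x\mapsto\Phi(x,\epsilon(x))$ defines a germ $\Phi(\epsilon)\in\G$, and $\Phi(\epsilon)-\Phi(0)$ is $K$-small.

\begin{lemma}\label{calculus}
\begin{enumerate}
\item The $K\{T\}$ are $K$-algebras, closed under the $\partial/\partial T_i$ and under substitution of series without constant term. Series with nonzero constant term are invertible.
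\item If $\sum a_\alpha T^\alpha\in K\{T\}$, $\beta\in\NN^n$, and $A\subset\beta+\NN^n$, then $\sum_{\alpha\in A}a_\alpha T^{\alpha-\beta}\in K\{T\}$.
\item Let $\Phi\in K\{Z,T\}$, where $T$ is a single variable, $\Phi(0)=0$, and $\partial_T\Phi(0)\ne0$. Then $\Phi(Z,\Theta(Z))=0$ for some $\Theta\in K\{Z\}$ with $\Theta(0)=0$.
\end{enumerate}
These operations agree with the corresponding operations on functions, on a set of the form \eqref{domain}.
\end{lemma}

\begin{proof}
(1) Take one $b$ for all the series involved. Sums and products are clear. First derivatives are bounded by $2b^2$ for $|T|<1/(2b)$. By \eqref{cauchy}, a composite is defined and bounded by $b$ for $|T|<1/(2b^3)$. For inverses, substitute into the geometric series.

(2) Fix $x_1>x_0$ and $0<r<1/b(x_1)$. By compactness, $\Phi$ extends to a bounded holomorphic function on $V\times\{|T|<r\}$, for some complex disc $V$ about $x_1$. By Cauchy's estimates the new series converges locally uniformly there, so its sum is analytic. By \eqref{cauchy} it is bounded by $2^nb^{1+|\beta|}$ for $|T|<1/(2b)$.

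(3) We may assume $\partial_T\Phi(0)=1$. By \eqref{cauchy}, after increasing $b$ we have
$$|1-\partial_T\Phi(Z,T)|\le b\,|(Z,T)|,\qquad|\Phi(Z,0)|\le b\,|Z|.$$
For $|Z|<1/(4b^2)$, the map $T\mapsto T-\Phi(Z,T)$ is then a contraction of the disc $|T|\le1/(2b)$ into its interior. Its fixed point $\Theta(x,Z)$ is bounded by $1$, vanishes at $Z=0$, and is analytic by the classical implicit function theorem. The Taylor coefficients of $\Theta$ at $Z=0$ are polynomials in those of $\Phi$, so they lie in $K$.
\end{proof}

For $f\in\G$ with $f\to+\infty$, let $J_f=\{a(f):a\in J\}$. By Corollary \ref{J} this is a Hausdorff field, and every positive power of $1/E(f+1)$ is $J_f$-small.

\begin{cor}\label{taylor}
The functions $L(E(f)+T)-f$ and $E^{(d)}(f+T)$, for $d\in\NN$, are given by elements of $J_f\{T\}$ at the real points of a set of the form \eqref{domain}.
\end{cor}

\begin{proof}
We have $L^{(k)}(E)\in J$ for $k\ge1$, so Lemma \ref{bounds}(1) handles the first function. Solve $L(E(f)+T)-f=Z$ for $T$ by Lemma \ref{calculus}(3). The solution $\Theta(Z)$ is real for real $Z$, so $E(f+Z)=E(f)+\Theta(Z)$. Now differentiate in $Z$.
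\end{proof}

\subsection{Substituting monomials}

\begin{defn}
A \emph{scale over $K$} is a multiplicative group $\fN$ of positive germs in $\G$ such that, for each $\fn\ne1$ in $\fN$, either $\fn$ or $1/\fn$ is $K$-small. For such $\fN$, let $K\{\fN\}$ be the set of germs $\fm\,\Phi(\fn_1,\dots,\fn_k)$, where $k\in\NN$, $\Phi\in K\{T_1,\dots,T_k\}$, $\fm\in\fN$, and the $\fn_i\in\fN$ are $K$-small.

A subfield of the fraction field of $\G$ is \emph{$K$-closed} if it contains $K$, and contains $\Phi(\epsilon)$ whenever $\Phi\in K\{T\}$ and $\epsilon$ is a tuple of $K$-small germs in it.
\end{defn}

A scale is totally ordered by $\prec$. A field that contains $K$ and has no nonzero $K$-small element is trivially $K$-closed.

\begin{lemma}\label{seriesfield}
Let $\fN$ be a scale over $K$.
\begin{enumerate}
\item $K\{\fN\}$ is a Hausdorff field containing $K$ and $\fN$. Each of its nonzero elements is asymptotic to $c\fm$ for some $c\in K^\times$ and $\fm\in\fN$.
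\item If $K$ is $F$-closed, for a Hausdorff field $F$, then so is $K\{\fN\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $K\{\fN\}$ is a ring: to add two elements, factor out the larger of the two monomials $\fm$. We claim that each nonzero element has the form
\begin{equation}\label{normal}
c\,\fm\,\big(1+\Psi(\fn')\big),\qquad c\in K^\times,\quad\fm\in\fN,\quad\Psi\in K\{T\},\quad\Psi(0)=0,
\end{equation}
for a tuple $\fn'$ of $K$-small elements of $\fN$. Since $1+\Psi$ is invertible, this proves (1).

It suffices to treat $a=\Phi(\fn)=\sum a_\alpha\fn^\alpha\ne0$, where $\fn=(\fn_1,\dots,\fn_k)$. Dickson's lemma says that every subset of $\NN^k$ has finitely many minimal elements in the coordinatewise order. The map $\alpha\mapsto\fn^\alpha$ is strictly decreasing for that order. So its fibers are finite, and it attains a maximum on each nonempty set. For $\fm\in\fN$ put
$$c_\fm=\sum_{\fn^\alpha=\fm}a_\alpha\in K.$$

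Fix a half-line on which all $a_\alpha$ and $\fn_i$ are analytic and the series for $a$ converges absolutely. If $c_\fm=0$ as a germ, then $\sum_{\fn^\alpha=\fm}a_\alpha\fn^\alpha$ vanishes on this \emph{whole} half-line, by the identity theorem. We may therefore delete all such groups of terms at once without changing $a$. As $a\ne0$, some $c_\fm$ is nonzero. Take the largest such $\fm$.

Let $B$ be the finite set of minimal elements of $A=\{\alpha:\fn^\alpha\prec\fm\}$, and partition $A$ into sets $A_\beta\subset\beta+\NN^k$, for $\beta\in B$. By Lemma \ref{calculus}(2) there are $\Phi_\beta\in K\{T\}$ with
$$a=c_\fm\fm+\sum_{\beta\in B}\fn^\beta\Phi_\beta(\fn)=c_\fm\fm\Big(1+\sum_{\beta\in B}\frac{\fn^\beta}{\fm}\cdot\frac{\Phi_\beta(\fn)}{c_\fm}\Big).$$
This is \eqref{normal}, with $\fn'$ consisting of $\fn$ and the $\fn^\beta/\fm$.

(2) Let $\Phi\in F\{T\}$, and let $\epsilon_1,\dots,\epsilon_n\in K\{\fN\}$ be $F$-small. If $\epsilon_i\neq0$, then the monomial $\fm$ in its form \eqref{normal} is $1$ or $K$-small. So we can write $\epsilon_i=c_i+\Psi_i(\fn)$, with $c_i\in K$, $\Psi_i(0)=0$, and a common tuple $\fn$. As $\Psi_i(\fn)$ is $K$-small, $c_i$ is $F$-small. Let $c=(c_1,\dots,c_n)$, and let $b\in F$ witness that $\Phi\in F\{T\}$. For large $x$, the function $\Phi(c+T)$ is analytic and bounded by $b$ on $|T|<1/(2b)$. Its Taylor coefficients $\partial^\alpha\Phi(c)/\alpha!$ lie in $K$, because $K$ is $F$-closed. Thus $\Phi(c+T)\in K\{T\}$, and substituting the $\Psi_i$ shows that $\Phi(\epsilon)\in K\{\fN\}$.
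\end{proof}

\section{A Hausdorff field built from \texorpdfstring{$E$}{E}-monomials}\label{sec:frames}

We view a group of positive germs that is closed under real powers as a real vector space, written multiplicatively.

\begin{defn}
A \emph{frame} is a pair $(X,\fM)$ such that:
\begin{enumerate}
\item $X\subset\G$ is a set of germs tending to $+\infty$, and $X+\ZZ=X$;
\item $\fM$ is a scale over $\RR$ closed under real powers;
\item $(E'(f))_{f\in X}$ is a linearly independent family in $\fM$.
\end{enumerate}
For $Y\subset X$ and $S\subset\fM$, let $H(Y,S)$ be the smallest $\RR$-closed subfield of the fraction field of $\G$ that contains $S$ and, for every $f\in Y$, contains $g(f)$ and is $J_f$-closed.
\end{defn}

\begin{lemma}\label{framefield}
If $(X,\fM)$ is a frame, then $H(X,\fM)$ is a Hausdorff field, and each of its nonzero elements is asymptotic to $c\fm$ for some $c\in\RR^\times$ and $\fm\in\fM$.
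\end{lemma}

\begin{proof}
The field $H(X,\fM)$ is the directed union of the $H(Y,S)$ with $Y$ and $S$ finite, so it is enough to treat one of these. Extend $(E'(f))_{f\in X}$ to a basis of $\fM$. Enlarge $Y$ to include the finitely many $f$ for which $E'(f)$ is needed to express $S$ in this basis.

We first change the monomials. In each coset of $\ZZ$ that meets $Y$, choose $h$ so that the elements of $Y$ in that coset have the form $h+n$ with $n\ge2$. For these $h$ and all $j\in\ZZ$, replace the basis element $E'(h+j)$ by the germ $u_j(h)$ from Lemma \ref{generators}. Let $\fM'$ be the group of products of real powers of the resulting family. Each such product is asymptotic to the element of $\fM$ with the same exponents, so $\fM'$ is a scale over $\RR$. It contains $S$, since nothing has changed for $j\ge1$.

For $f=h+n\in Y$, consider the convex subspace
$$\Delta_f=\{\fm\in\fM':\log\fm=O(\log E(f))\}.$$
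It contains $u_j(h)$ for all $j\le n$, as $\log u_j(h)\sim\log E(h+j)$. By Lemma \ref{generators}, the field $\RR(\Delta_f)$ contains $J_f$ and $g(f)$.

Convex subspaces are nested, so there is a chain $\{1\}=\Delta_0\subset\dots\subset\Delta_m=\fM'$ of convex subspaces that includes every $\Delta_f$. Choose complements $\fN_i$ with $\Delta_{i+1}=\Delta_i\times\fN_i$, and define
$$K_0=\RR,\qquad K_{i+1}=K_i\{\fN_i\}.$$
By induction, $K_i$ is a Hausdorff field containing $\Delta_i$ whose nonzero elements are asymptotic to real multiples of elements of $\Delta_i$. Indeed, if this holds for $i$, then $\fN_i$ is a scale over $K_i$ by convexity of $\Delta_i$, and Lemma \ref{seriesfield}(1) applies.

If $\Delta_i=\Delta_f$, then $K_i$ contains $J_f$ and $g(f)$. Each nonzero element of $K_i$ exceeds some $E(f)^{-N}$ in absolute value, so $K_i$ is trivially $J_f$-closed. Likewise $K_0$ is $\RR$-closed. By Lemma \ref{seriesfield}(2), $K_m$ inherits all these properties. Hence $H(Y,S)\subset K_m$, and the lemma follows.
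\end{proof}

\section{A Hausdorff field closed under the symbols of \texorpdfstring{$\Ltr$}{Ltransexp}}\label{sec:closure}

\subsection{Choosing a maximal frame}

Given a frame $(X,\fM)$, call a germ $a\to+\infty$ \emph{$X$-levelled} if $\log^{\circ n}a\sim E(f)$ for some $n\in\NN$ and $f\in X$. This is a variant of the notion of level in \cite{MM}. In this situation we also have $\log^{\circ(n+1)}a\sim E(f-1)$. So the property passes from $a$ to $\exp a$, and to any germ asymptotic to a positive real multiple of $a$.

\begin{defn}
A frame $(X,\fM)$ is \emph{admissible} if $x\in X$, the field $H(X,\fM)$ contains $X$ and $\log\fM$, and every $\fm\succ1$ in $\fM$ is $X$-levelled.
\end{defn}

\begin{lemma}
There is an admissible frame that is maximal under componentwise inclusion.
\end{lemma}

\begin{proof}
Let $X=\{L^{\circ k}(x)+j:k\in\NN,\ j\in\ZZ\}$, where $L^{\circ0}(x)=x$, and let $\fM$ consist of the products of real powers of the $E'(f)$, $f\in X$. Since $L(x)\prec x$, distinct elements of $X$ differ by at least $1$. By \eqref{independent}, $(X,\fM)$ is a frame in which every $\fm\succ1$ is $X$-levelled. Its field contains $\log\fM$, which is spanned by the $g(f)$. It contains $X$ because $L^{\circ k}(x)=E(L^{\circ(k+1)}(x))$. Thus admissible frames exist. The union of a nonempty chain of them is admissible, so Zorn's lemma applies.
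\end{proof}

Fix a maximal admissible frame $(X,\fM)$, and let $H=H(X,\fM)$. By Lemma \ref{framefield}, $H$ is a Hausdorff field, and each $a\in H$ tending to $+\infty$ is $X$-levelled.

\subsection{Finding logarithms, exponentials, and values of \texorpdfstring{$L$ and $E$}{L and E}}

\begin{lemma}\label{explog}
If $a\in H$, then $\exp a\in H$. If also $a>0$, then $\log a\in H$.
\end{lemma}

\begin{proof}
If $a>0$, write $a=c\fm(1+\epsilon)$ with $c\in\RR^{>0}$, $\fm\in\fM$, and $\epsilon\in H$ tending to $0$. Then $\log a=\log c+\log\fm+\log(1+\epsilon)$ lies in $H$, since $H$ is $\RR$-closed.

Now let $a\in H$ be arbitrary, and suppose $e^a\notin H$. If $a-\log\fm$ had a finite limit $c$ for some $\fm\in\fM$, then $e^a=e^c\fm e^\epsilon$ with $\epsilon\in H$ tending to $0$, and this lies in $H$. So for all $\fm\in\fM$ and real $r\ne0$, the element $ra+\log\fm$ of $H$ tends to $\pm\infty$, and its absolute value is $X$-levelled. But then $(X,\fM e^{\RR a})$ is a larger admissible frame, a contradiction.
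\end{proof}

\begin{lemma}\label{Lclosed}
If $a\in H$ tends to $+\infty$, then $L(a)\in H$.
\end{lemma}

\begin{proof}
Choose $n$ and $f\in X$ with $\log^{\circ n}a\sim E(f+2)$. Then $\log^{\circ(n+1)}a=E(f+1)+o(1)$, so $\log^{\circ(n+2)}a=E(f)+\epsilon$ with $\epsilon\prec1/E(f+1)$. The germ $\epsilon$ lies in $H$ and is $J_f$-small. Since $f\in H$, Corollary \ref{taylor} gives $L(a)=n+2+L(E(f)+\epsilon)\in H$.
\end{proof}

\begin{lemma}\label{Eclosed}
Let $h\in H$ tend to $+\infty$. Then $h=f+n+\epsilon$ for some $f\in X$, integer $n\ge1$, and $J_f$-small $\epsilon\in H$. Moreover, $E^{(d)}(h)\in H$ for all $d\in\NN$.
\end{lemma}

\begin{proof}
Suppose $h$ has no such expression, and let $f\in X$ and $j\in\ZZ$. We cannot have $|h+j-f|<1/E(f-3)$, since then
$$h=(f-m)+(m-j)+(h+j-f)$$
would be such an expression for large $m$. As $H$ is ordered, $|h+j-f|\ge1/E(f-3)$. Now $E$ is increasing, and $E'\ge E(f-2)/C$ on $[f-2,f]$, so
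$$\Big|\log\frac{E(h+j)}{E(f)}\Big|=|E(h+j-1)-E(f-1)|\ge\frac{E(f-2)}{CE(f-3)}\to+\infty.$$
Thus $E(h+j)/E(f)$ tends to $0$ or $+\infty$, for all $f\in X$ and $j\in\ZZ$. We deduce that
\begin{equation}\label{newlevel}
a\prec E(h+j)\quad\text{or}\quad a\succ E(h+j)\qquad\text{for all }a\in H,\ j\in\ZZ.
\end{equation}
This is clear if $a$ is bounded. Otherwise some $\log^{\circ n}|a|$ is asymptotic to some $E(f)$. Compare it with $E(h+j-n)$ and exponentiate $n$ times, which preserves $\prec$ between germs tending to $+\infty$.

Let $X^+=X\cup(h+\ZZ)$, and let $\fM^+$ be generated by $\fM$ and the real powers of the $E'(h+j)$. Let $\fm\in\fM$, and let $\fn$ be a product of real powers of distinct $E'(h+j)$, with exponents not all zero. By \eqref{independent}, $\log\fn\sim rE(h+j)$ for some $j$ and some real $r\ne0$. By \eqref{newlevel}, $\log(\fm\fn)$ is asymptotic to whichever of $\log\fm$ and $\log\fn$ is larger in absolute value. So it tends to $\pm\infty$, and its absolute value is $X^+$-levelled. Hence $\fM^+$ is a scale in which the $E'(h+j)$ are linearly independent over $\fM$. The field of the frame $(X^+,\fM^+)$ contains $H$ and the $g(h+j)$, so it contains $X^+$ and $\log\fM^+$. This frame is therefore admissible, contradicting maximality.

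So $h=f+n+\epsilon$ as claimed. By Corollary \ref{taylor}, all $E^{(d)}(f+\epsilon)$ lie in $H$. Applying Lemma \ref{explog} and \eqref{shiftd} $n$ times gives $E^{(d)}(h)\in H$.
\end{proof}

\subsection{Inverting the derivatives of \texorpdfstring{$E$}{E}}

\begin{lemma}\label{inverse}
If $s\in H$ tends to $+\infty$ and $d\ge1$, then $(E^{(d)})^{-1}(s)\in H$.
\end{lemma}

\begin{proof}
We first find an approximate solution. Let $\psi=g\circ L$. Since $g\sim\log E$ and $g'=p_1\sim E'/E$, we have $\psi(y)\sim\log y$ and $\psi'(y)\sim1/y$. By Lemmas \ref{explog}--\ref{Eclosed}, the germs
$$t=\log s,\qquad z=t-d\,\psi(t),\qquad h=L(z)$$
lie in $H$. Here $z\sim t$, so the mean value theorem gives
$$\log\frac{s}{E(h+1)E'(h)^d}=t-z-d\,\psi(z)=d\,\big(\psi(t)-\psi(z)\big)=O\Big(\frac{\log z}{z}\Big).$$
Thus $s=E(h+1)E'(h)^d(1+\eta)$, where $\eta\in H$ and $\eta\prec E(h)^{-1/2}$.

Next we expand $E^{(d)}$ near $h+1$. Write $h=f+n+\epsilon$ as in Lemma \ref{Eclosed}, and put $h_i=f+i+\epsilon$. By Corollary \ref{taylor}, $E(h_0)-E(f)\to0$, so $E(h_1)\sim E(f+1)$. Hence $\eta$ and the entries of
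$$\zeta=\big(\epsilon,\ 1/E(h_1),\ \dots,\ 1/E(h_n)\big)\in H^{n+1}$$
are $J_f$-small. With $Z=(Z_0,\dots,Z_n)$, define
\begin{align*}
\Psi_0(Z,T)&=E\Big(f+Z_0+\frac{T}{E'(f+Z_0)}\Big)-E(f+Z_0),\\
\Psi_i(Z,T)&=\frac{\exp\Psi_{i-1}(Z,Z_iT)-1}{Z_i}\qquad(1\le i\le n).
\end{align*}
We have $\Psi_0\equiv T$ modulo $T^2$. By induction the division by $Z_i$ is exact, and $\Psi_i\equiv T$ modulo $Z_iT^2$. In particular $\Psi_n(0,T)=T$. All $\Psi_i$ lie in $J_f\{Z,T\}$, by Corollary \ref{taylor} and Lemma \ref{calculus}. Since $E'(h_i)=E(h_i)E'(h_{i-1})$, induction on $i$ also gives
$$E\big(h_i+T/E'(h_i)\big)=E(h_i)+\Psi_i(\zeta,T)$$
for all large $x$ and real $|T|<1/b(x)$, with some $b\in J_f$. Take $i=n$, exponentiate, and differentiate $d$ times in $T$. We obtain
$$E^{(d)}\big(h+1+T/E'(h)\big)=E(h+1)E'(h)^d\,\Phi(\zeta,T),\qquad\Phi=\partial_T^d\exp\Psi_n.$$

As $\Phi(0,T)=e^T$, Lemma \ref{calculus}(3) solves $\Phi(Z,T)=1+W$ by a series $T=\Theta(Z,W)$ in $J_f\{Z,W\}$ without constant term. Then $\tau=\Theta(\zeta,\eta)$ is $J_f$-small and lies in $H$. The germ $h+1+\tau/E'(h)\in H$ tends to $+\infty$, and $E^{(d)}$ maps it to $s$.
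\end{proof}

\subsection{The germs of terms}

\begin{proof}[Proof of Theorem \ref{main}]
We check that $H$ is closed under every function symbol. For $\exp$ and $\log$ this is Lemma \ref{explog}. A tuple from $H$ is either eventually outside $[-1,1]^n$ or eventually inside it. In the second case it is a point of the cube plus a tuple tending to $0$. Since $H$ is $\RR$-closed, it is closed under restricted analytic functions.

Let $\phi$ be $E^{(d)}$ or $(E^{(d)})^{-1}$, and let $a\in H$ be nonconstant. If $a\to+\infty$, then $\phi(a)\in H$ by Lemmas \ref{Lclosed}--\ref{inverse}. If $a\to-\infty$, then $\phi(a)=0$. Otherwise $a=r\pm\epsilon$, with $r\in\RR$ and $0<\epsilon\to0$. For small $t>0$, $\phi(r\pm t)$ is a convergent power series in some $t^{1/k}$, as is true of any analytic function and of any local inverse branch of a nonconstant one. Since $\epsilon^{1/k}\in H$ by Lemma \ref{explog}, we again have $\phi(a)\in H$.

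As $H$ contains $\RR$ and $x$, it follows that $\mathcal{T}\subset H$. So each nonzero $a\in\mathcal{T}$ is eventually nonzero, and $1/a=a\exp(-\log(a^2))\in\mathcal{T}$. Thus $\mathcal{T}$ is a field.

Closure under differentiation follows by induction on terms and the chain rule. For a restricted analytic symbol, the arguments stay eventually inside or eventually outside the cube, and the partial derivatives have symbols of their own. For each other symbol $\phi$ outside the ring language, $\RR$ is divided into finitely many points and open intervals, and on each interval $\phi'(y)$ is one of
$$0,\qquad e^y,\qquad 1/y,\qquad E^{(d+1)}(y),\qquad 1/E^{(d+1)}(\phi(y)).$$
A nonconstant $a\in\mathcal{T}$ eventually stays in one of these intervals, so $\phi(a)'\in\mathcal{T}$ if $a'\in\mathcal{T}$.

Finally, if $a,b\in\mathcal{T}$ and $b\to+\infty$, then $a\circ b$ is the germ of the term obtained by substituting a term for $b$ into a term for $a$.
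\end{proof}

\end{document}
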